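\documentclass[groupedaddress]{revtex4}
\usepackage{amsmath}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\lb}{\bar\ell}
\newcommand{\Gs}{G_{\rm s}}
\newcommand{\Go}{G_{\rm o}}
\newcommand{\As}{A_{\rm s}}
\newcommand{\Ao}{A_{\rm o}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\title{The Two-Loop Mass Logarithm in the Transverse Spin Asymmetry\\
of M\o{}ller Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\o{}ller scattering of transversely polarized electrons has an azimuthal
asymmetry of order $\alpha m/\sqrt s$. Apart from the running of $\alpha$,
its logarithmic QED corrections have so far been attributed to real
collinear radiation. We show that there is also a virtual logarithm. It
comes from the running of the electron mass and from helicity flip inside
a collinear electron-photon loop. We compute its coefficient in closed form,
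and so obtain the complete $\Ord(\alpha^2\ln(s/m^2))$ term in the elastic
asymmetry. For the E158 acceptance the new term increases the magnitude of
the asymmetry by 4.5\%, compared with about 1\% from the radiative terms
known before. At the MOLLER beam energy it is 3.6\% at $90^\circ$ and larger
at more forward and backward angles.
\end{abstract}

\maketitle

\section{Introduction}

A dependence of a cross section on one transverse spin needs two
ingredients. The amplitudes must have different phases, which
time-reversal invariance ties to rescattering, and amplitudes with opposite
helicities of the polarized particle must interfere. Gauge interactions
conserve the helicity of a massless fermion. The asymmetry in the hard
scattering of a light fermion is therefore suppressed both by the coupling
and by the ratio of the mass to the energy~\cite{KPR}.

Because of this power suppression, such asymmetries are sensitive to
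configurations in which a gauge boson enters the hard scattering alongside
the fermion. In QCD these are the twist-three quark-gluon
correlations~\cite{ETQS}. They appear together with the quark-mass term,
for example, in the two-photon-exchange asymmetry of deep-inelastic
scattering~\cite{Schlegel}. In elastic $ep$ scattering, photons collinear
with the electron enhance the beam asymmetry by logarithms of the electron
mass~\cite{AM}.

For $e^{-\uparrow}e^-\to e^-e^-$ everything is calculable in QED. The
rates for opposite transverse beam spins define the coefficient $\alpha_T$,
\begin{equation}
\frac{N^\uparrow-N^\downarrow}{N^\uparrow+N^\downarrow}=\alpha_T\sin\phi ,
\end{equation}
where $\phi$ is the azimuth of the scattered electron. The leading-order
(LO) value is a one-loop effect and has long been known~\cite{LO}. The
asymmetry was accessible to E158~\cite{E158}, and MOLLER~\cite{MOLLER} will
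use it to monitor the transverse polarization of its beam.

Dixon and Schreiber~\cite{DS} studied the next-to-leading-order (NLO)
corrections enhanced by $L=\ln(s/m^2)$, where $m$ is the electron mass.
They folded the LO cross sections with unpolarized and transversity
splitting kernels, and found an increase of about 1\% for E158. In their
calculation the virtual terms cancel in the asymmetry, so elastic events
receive no correction beyond $\alpha\to\alpha(\sqrt s)$. We know of no
later calculation of the NLO asymmetry. The unpolarized cross section is now
known through two loops~\cite{McMule}. The two-loop amplitudes with full
mass dependence have also been computed, and are available as series
expansions~\cite{Delto}. They contain the logarithm studied here
implicitly, but to our knowledge it has not been extracted.

Ref.~\cite{DS} neglects $m$ in the splitting kernels because the
spin-dependent hard cross section already contains a factor $m/\sqrt s$.
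There is, however, another way to produce this factor. The mass can flip the
helicity at a collinear $e\to e\gamma$ vertex, after which \emph{both}
particles enter a massless hard scattering that supplies the $1/\sqrt s$.
In addition, the mass in the hard amplitude runs with the scale. Each
effect is of relative order $\alpha L$, and neither cancels against the
unpolarized cross section.

Here we compute both. We use the factorization of QED amplitudes beyond
leading power in the mass~\cite{Laenen,Bijleveld}. The mixing of a
collinear fermion-photon operator into the mass term is also known from
$B\to\mu^+\mu^-$~\cite{BBS}. The new ingredient is the absorptive part of
the one-loop hard amplitude for a collinear $e\gamma$ pair to scatter off an
electron. The result, eq.~(\ref{main}), is the complete NLO logarithm for
elastic scattering at fixed angle. It also contributes to any more inclusive
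measurement. We do not recompute the hard-photon terms in such measurements.

Section~\ref{LOsec} fixes the notation and writes the LO asymmetry in
terms of helicity amplitudes. Section~\ref{NLOsec} derives the correction
and evaluates it, and section~\ref{Concl} concludes. The collinear kernel is
derived in appendix~\ref{AppA}, and the cuts in appendix~\ref{AppB}.

\section{Notation and the Leading-Order Asymmetry\label{LOsec}}

We label the process $1+2\to3+4$, with electron 1 polarized, and use units
with $s=1$. For the center-of-mass (CM) angle $\theta$ let
\begin{equation}
\sigma=\sin\tfrac\theta2,\quad c=\cos\tfrac\theta2,\quad
y=\sigma^2=-t,\quad \yb=c^2=-u,\quad p=y\yb,\quad
\ell=\ln y,\quad \lb=\ln\yb .
\end{equation}
We take the spinors
\begin{equation}
\lambda_1=(1,0),\quad\lambda_2=(0,1),\quad
\lambda_3=(c,\sigma),\quad\lambda_4=(-\sigma,c),
\end{equation}
with $\ab{ij}=\det(\lambda_i,\lambda_j)$ and $[ji]=\ab{ij}^*$. Superscripts
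$\pm$ denote helicities with all particles regarded as outgoing. Through
$\Ord(m)$, incoming and outgoing electrons with label $+$ have the spinors
\begin{equation}
|k]+\frac{m\,|n\rangle}{\ab{kn}},\qquad [k|+\frac{m\,\langle n|}{\ab{nk}} .
\label{spinors}
\end{equation}
The reference direction $n$ is opposite to $k$ in the CM frame. Amplitudes
are given in units of $-2e^2$.

First treat the lines $1\to3$ and $2\to4$ as distinguishable. The massless
tree amplitude is $\ab{ij}^2/(\ab{13}\ab{24})$, where $i$ and $j$ are the
legs with label $-$. For the same or opposite incoming helicities it equals
$\As=1/y$ or $\Ao=\yb/y$. Equation~(\ref{spinors}) gives the single-flip
tree amplitude
\begin{equation}
F(1^+,2^-,3^+,4^+)=\frac{m\ab{42}[41]}{\ab{43}\,|\ab{13}|^2}=\frac{mc}{\sigma}.
\label{Ftree}
\end{equation}
By parity and time reversal, $F$ is independent of the helicity of the
unflipped line to all orders.

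The exchange graphs follow from $(c,\sigma)\to(-\sigma,c)$. For identical
electrons there are then three nonflip amplitudes,
$M_1=\As(y)+\As(\yb)$, $M_2=\Ao(y)$ and $M_3=\Ao(\yb)$, and one single-flip
amplitude, $\Phi=F(c,\sigma)+F(-\sigma,c)$. Reversing the beam helicity
turns each $M_k$ into $\Phi$. At leading power in $m$, therefore,
\begin{equation}
\alpha_T=\frac{2\,{\rm Im}(\Phi\,\Sigma^*)}{|M_1|^2+|M_2|^2+|M_3|^2},
\qquad \Sigma=M_1+M_2+M_3 .
\label{asym}
\end{equation}
The overall sign depends on the orientation of $\phi$. We choose it to agree
with ref.~\cite{DS}; it drops out of the relative correction.

For any tree amplitude $X$ we write the one-loop absorptive part as
\begin{equation}
-\frac\alpha2\sum_{(ab)}D_{ab}X=-\frac\alpha2\,(2\Lambda X+\hat X),
\qquad \Lambda=\ln(s/m_\gamma^2),
\label{hatdef}
\end{equation}
where $m_\gamma$ is a photon mass and the sum runs over distinct timelike
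channels. The term $2\Lambda X$ is the universal Coulomb phase, which
cancels in eq.~(\ref{asym}). Following refs.~\cite{Zwiebel}, we obtain the
spinors of the cut lines by rotating those of the external pair:
\begin{equation}
D_{ab}X=\int\frac{d^2w}{\pi N^2}\,K\,
X\Bigl(\lambda_a\to\frac{\lambda_a-w\lambda_b}{\sqrt N},\
\lambda_b\to\frac{\lambda_b+\bar w\lambda_a}{\sqrt N}\Bigr),
\qquad r=|w|^2,\quad N=1+r .
\label{cut}
\end{equation}
Here $K$ is the massless tree amplitude for the pair to rescatter. For the
same and opposite helicities, respectively,
\begin{equation}
K_{ee}=N/r,\ \ 1/r;\qquad K_{e\gamma}=\sqrt N,\ \ 1/\sqrt N .
\end{equation}
The photon mass cuts off $K_{ee}$ at $r=m_\gamma^2/s_{ab}$.

The four-point cuts, evaluated in appendix~\ref{AppB}, give
\begin{equation}
\Sigma=\frac{2(1-p)}{p},\qquad
\hat\Sigma=2+\frac{(1+\yb)^2\ell+(1+y)^2\lb}{p},\qquad
f=\yb,\qquad \hat f=(1+\yb)\ell ,
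\label{LOcuts}
\end{equation}
where $F=mf/(\sigma c)$ and $\hat F=m\hat f/(\sigma c)$. It is useful to
define the linear functional
\begin{equation}
B[f,\hat f]=p\,\Bigl\{[\hat f(y)-\hat f(\yb)]\,\Sigma
-[f(y)-f(\yb)]\,\hat\Sigma\Bigr\}.
\label{Bdef}
\end{equation}
With the identity
\begin{equation}
2(1-p)-(\yb-y)(1+\yb)=3y ,
\label{ident}
\end{equation}
eq.~(\ref{asym}) becomes
\begin{equation}
\alpha_T^{LO}=-\frac\alpha4\frac{m}{\sqrt s}\frac{B_0\sin\theta}{(1-p)^2},
\qquad
B_0\equiv B[f,\hat f]=3y(1+\yb)\ell-3\yb(1+y)\lb-2p(\yb-y).
\label{LOres}
\end{equation}
This is the known result~\cite{LO,DS}.

\section{NLO Calculation and Results\label{NLOsec}}

By the elastic asymmetry we mean the limit in which the energy allowed for
undetected photons is taken small at fixed $m$. Soft radiation then
multiplies the cross section by a spin-independent factor~\cite{YFS}, so
eq.~(\ref{asym}) holds with purely virtual amplitudes. We need its
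$\Ord(\alpha^2L)$ term at fixed $\theta$.

Through first order in $m/\sqrt s$, the hard, collinear and eikonal soft
contributions to a wide-angle QED amplitude take the form
\begin{equation}
{\cal M}=S\,\Bigl[\ \prod_iJ_f^i\otimes H_f
+\sum_i\Bigl(\prod_{j\ne i}J_f^j\Bigr)J^i_{f\gamma}\otimes H^i_{f\gamma}\Bigr].
\label{fact}
\end{equation}
This is eq.~(1.2) of ref.~\cite{Bijleveld} without its $\Ord(m^2)$ terms.
It was obtained by all-order power counting in ref.~\cite{Laenen}, and tested
on the two-loop form factor in ref.~\cite{Bijleveld}. The jet function $J_f$
connects an external electron to the hard function through one electron line.
The function $J_{f\gamma}$ does so through an electron and a transverse
photon, and starts at order $m$. The soft function $S$ is spin independent.

Two kinds of power-suppressed soft exchange are not contained in
eq.~(\ref{fact}). Neither contributes to the asymmetry at this order.

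The first is a soft photon that couples to the one-loop dipole moment of one
jet and to the charge of another. At two loops the hard amplitude is then a
massless tree, and the loops depend on only two directions. They can have an
absorptive part only if the pair is $(12)$ or $(34)$. These pairs are back to
back in the CM frame. Conservation of angular momentum about their common
axis then forbids a single helicity flip.

The second is the exchange of a soft electron, which often gives double
logarithms in mass-suppressed amplitudes~\cite{LiuPenin}. It turns two
external electrons into hard photons. Charge conservation requires one of
them to be incoming and one outgoing, so the soft loop is spacelike and real.
The mass insertion requires their helicity labels to be equal, and each
photon inherits the label of its parent. The hard process is therefore
massless Compton scattering with photon helicity flip. That amplitude
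vanishes at tree level and has no cuts at one loop. Soft-electron exchange
thus first gives a logarithm at two loops, where it is real and drops out of
${\rm Im}(\Phi\Sigma^*)$.

We now evaluate eq.~(\ref{fact}) at the scale $\mu=\sqrt s$. The hard
functions then contain no $L$ when written in terms of $\alpha(\sqrt s)$ and
the running mass,
\begin{equation}
m(\sqrt s)=m\Bigl[1-\frac{3\alpha}{4\pi}L+\Ord(\alpha L^0)\Bigr].
\label{run}
\end{equation}
Rotational invariance about the jet axis makes $J_f$ diagonal in helicity.
Hence $Z=SJ_f^4$, which contains the Sudakov logarithms, is common to all
amplitudes and cancels in eq.~(\ref{asym}). The first term of
eq.~(\ref{fact}) flips a helicity only through the part of $H_f$ linear in
$m(\sqrt s)$.

In the second term, leg $1^+$ turns into an electron $1^-$ and a photon
$5^+$, with momentum fractions $x$ and $\xb=1-x$. Their massless tree
amplitude, with couplings removed, is (see for example ref.~\cite{KST})
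\begin{equation}
{\cal A}=\ab{1j}^2\Bigl[\frac1{\ab{15}\ab{53}\ab{24}}
+\frac1{\ab{25}\ab{54}\ab{13}}\Bigr].
\label{five}
\end{equation}
Here $j=2$ when the incoming electrons have the same helicity, and $j=4$
when they have opposite helicities. We approach the collinear limit at fixed
total momentum by setting
\begin{equation}
\lambda_1=\sqrt x\,(1,-\xb\eta),\qquad\lambda_5=\sqrt{\xb}\,(1,x\eta).
\label{coll}
\end{equation}
The other momenta change only at order $|\eta|^2$. The $1/\eta$ pole of
${\cal A}$ describes recombination of the pair into one electron, and belongs
to $J_f$. The hard function is the term that remains after an azimuthal
average:
\begin{equation}
\cG=\frac{\xb}{\sqrt x}\,{\cal A},\qquad
G(x)=\lim_{|\eta|\to0}\int_0^{2\pi}\frac{d\arg\eta}{2\pi}\,\cG .
\label{Gdef}
\end{equation}
Appendix~\ref{AppA} shows that the leg contributes
$-(\alpha L/2\pi)\,m\int_0^1G\,dx$ to the flip amplitude.

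In $F(1^+,2^-,3^+,4^+)$ the flip can occur on leg 1 or leg 3. A flip on leg 1
leaves a same-helicity hard process, $\Gs$. A flip on leg 3 leaves an
opposite-helicity one, which time reversal maps to $\Go$. Thus
\begin{equation}
\frac FZ=F_h-\frac{\alpha L}{2\pi}
\Bigl[\frac32F_h+m\int_0^1dx\,(\Gs+\Go)\Bigr]+\cdots,
\label{master}
\end{equation}
where $F_h$ is the hard flip amplitude with $m(\sqrt s)$ replaced by $m$.
The omitted terms either have no $L$, or are two-loop jet functions times
tree-level hard functions. The latter can contain $L^2$. However, jet
functions are matrix elements of a single on-shell electron and have no
cuts, so these terms are real. For the same reason $\hat F_h=\hat F$. Only
the tree values and one-loop absorptive parts of $\Gs$ and $\Go$ remain to be
found.

Expanding eq.~(\ref{five}) gives
\begin{equation}
\sigma c\,\Gs=\frac{x\yb}y-1,\qquad
\sigma c\,\Go=\yb\Bigl(\frac xy+x-3\Bigr).
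\label{Gtree}
\end{equation}
The one-loop amplitude for $1+5+2\to3+4$ has cuts in the channels $(34)$,
$(12)$, $(25)$ and $(15)$. The last is rescattering within the collinear
pair, and is not part of the hard function. Soft dipole corrections to the
collinear limit involve $k_{1\perp}\cdot k_j$~\cite{KSZ}. This vanishes for
$j=2$, the only leg for which they could supply a further phase.

The three hard cuts are computed in appendix~\ref{AppB}. The first two
give
\begin{align}
\sigma c\,(D_{12}+D_{34}-2\Lambda)\Gs&=2\ell\,\sigma c\,\Gs-2\ln x,
\label{sums}\\
\sigma c\,(D_{12}+D_{34}-2\Lambda)\Go&=\ell\,\sigma c\,\Go+\frac{x\ell}y
+\yb(2-3\ln x)-\frac{\ln v_x+1-v_x}{\yb},
\label{sumo}
\end{align}
where $v_x=xy/(\yb+xy)$. The Compton cut gives
\begin{equation}
\sigma c\int_0^1dx\,D_{25}\Gs=2-\frac\yb2+\frac{2y\ell}\yb,\qquad
\sigma c\int_0^1dx\,D_{25}\Go=3\yb+\ell .
\label{compton}
\end{equation}
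All three cuts are finite at $x=1$ and grow at most like $\ln x$ at $x=0$.
The convolution therefore converges, and its endpoints produce no further
power of $L$. This agrees with the discussion of soft exchange above.

Let $g=\sigma c\int_0^1(\Gs+\Go)\,dx$, and define $\hat g$ likewise. Using
$\int_0^1(\ln v_x+1-v_x)\,dx=\ell$, we find
\begin{align}
g&=\frac1y-2-\frac52\yb=-\frac52f+\frac1y-2,\label{g}\\
\hat g&=\Bigl(\frac2y+\frac1\yb-\frac92-\frac52\yb\Bigr)\ell+4+\frac{15}2\yb
=-\frac52\hat f+\Bigl(\frac{1+\yb}p-2\Bigr)\ell+4+\frac{15}2\yb .
\end{align}
By eq.~(\ref{master}), $B_0$ is corrected by
$-(\alpha L/2\pi)(\frac32B_0+B[g,\hat g])$. Equations~(\ref{Bdef}) and
(\ref{ident}) give $B[g,\hat g]=-\frac52B_0+B_1$, with
\begin{equation}
B_1=\Bigl(\frac3\yb-1+4p\Bigr)\ell-\Bigl(\frac3y-1+4p\Bigr)\lb
+(13-15p)(\yb-y).
\end{equation}
The elastic asymmetry is therefore
\begin{equation}
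\boxed{\ \alpha_T^{\rm el}=\alpha_T^{LO}\,\bigl[1+\delta_v+\Ord(\alpha L^0)\bigr],
\qquad
\delta_v=\frac\alpha{2\pi}\ln\Bigl(\frac s{m^2}\Bigr)R(\theta),\qquad
R=1-\frac{B_1}{B_0}\ }
\label{main}
\end{equation}
through NLO. Here $\alpha_T^{LO}$ is evaluated with the pole mass and with
$\alpha(\sqrt s)$, as in ref.~\cite{DS}, whose treatment corresponds to
$R=0$. Both $B_0$ and $B_1$ are odd under $\theta\to\pi-\theta$. So $R$ is
even, and its limit at the zero of the asymmetry is
\begin{equation}
R(90^\circ)=\frac{9\,(1+4\ln2)}{4\,(5-3\ln2)}=2.906 .
\end{equation}

Besides reproducing eq.~(\ref{LOres}), the calculation passes four checks.
\begin{enumerate}
\item The two terms in the bracket of eq.~(\ref{master}) each depend on the
reference direction $n$. The dependence cancels in their sum
(appendix~\ref{AppA}). This tests the sign and normalization of the collinear
kernel. It also shows that including only the running mass would violate
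Lorentz invariance.
\item As $y\to0$, eq.~(\ref{g}) gives a one-loop logarithm
$F/\As\to-\alpha Lm/(2\pi\sqrt{-t})$. This equals $-\sqrt{-t}\,F_2/(2m)$,
where $F_2\simeq(\alpha/\pi)\,m^2L/(-t)$ is the Pauli form factor.
\item The $(12)$ and $(34)$ cuts each contain $\ln|\eta|$, which cancels in
their sum for both helicities. The remaining infrared divergence is exactly
$2\Lambda G$, as eq.~(\ref{hatdef}) requires.
\item At $x=1$ the photon is soft, and
$G_{\rm s,o}=(\yb-y)A_{\rm s,o}/(\sigma c)$. The Compton cut vanishes there,
and eqs.~(\ref{sums}) and (\ref{sumo}) reduce to
$\hat G_{\rm s,o}=(\yb-y)\hat A_{\rm s,o}/(\sigma c)$, as the soft-photon
theorem demands.
\end{enumerate}

Table~\ref{tab} evaluates eq.~(\ref{main}) at the beam energies of E158 and
MOLLER. The correction is positive and grows away from $90^\circ$. The growth
reflects the small-$y$ behavior $B_0\to y(6\ell+1)$ and $B_1\to2\ell+16$: the
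LO asymmetry is suppressed by a factor $|t|/s$ that the correction lacks.

\begin{table}
\caption{\label{tab}The virtual logarithmic correction for a fixed target.
For beam energy $E=46$~GeV, $L=12.10$ and $1/\alpha=135.9$. For $E=11$~GeV,
$L=10.67$ and $1/\alpha\simeq136$.}
\begin{ruledtabular}
\begin{tabular}{c|ccc}
$|\cos\theta|$ & $R$ & $\delta_v$ (46 GeV) & $\delta_v$ (11 GeV)\\ \hline
0   & 2.91 & 0.041 & 0.036\\
0.2 & 3.02 & 0.043 & 0.038\\
0.4 & 3.40 & 0.048 & 0.042\\
0.6 & 4.24 & 0.060 & 0.053
\end{tabular}
\end{ruledtabular}
\end{table}

For a measurement that accepts radiative events, divide the events at a small
CM photon energy. The relative NLO correction then becomes
$\langle\delta_v\rangle+\delta_{\rm rad}$ at logarithmic accuracy. The average
is taken over $\cos\theta$ with the weight $B_0\sin\theta/p^2$, and
$\delta_{\rm rad}$ involves only $e^-e^-\to e^-e^-\gamma$.

The E158 acceptance used in ref.~\cite{DS}, 4.4 to 7.5~mrad at 46~GeV,
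corresponds to $-0.434<\cos\theta<0.069$. The weight is odd, so only
$0.069<|\cos\theta|<0.434$ contributes. At $|\cos\theta|=0.069$, $0.251$ and
$0.434$, we have $R=2.92$, $3.08$ and $3.50$, with weights $3.2$, $12.4$ and
$24.0$. Simpson's rule gives
\begin{equation}
\langle R\rangle\simeq3.2,\qquad\langle\delta_v\rangle\simeq0.045 .
\end{equation}
This shifts the LO value $-3.79\times10^{-6}$ by $-0.17\times10^{-6}$. The
whole shift found in ref.~\cite{DS}, for a minimum electron energy of 13~GeV,
is $-0.03\times10^{-6}$. Adding the two gives
$\alpha_T\simeq-4.0\times10^{-6}$. This last number is not a complete
logarithmic prediction. The flip vertex of appendix~\ref{AppA} also enters
hard real emission, and the estimate of $\delta_{\rm rad}$ in ref.~\cite{DS}
does not include it.

\section{Conclusions and Outlook\label{Concl}}

The transverse spin asymmetry in M\o{}ller scattering has a virtual
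correction of relative order $\alpha\ln(s/m^2)$ that splitting kernels do not
describe. Equation~(\ref{main}) gives it at every fixed angle, and is the
complete NLO logarithm for elastic scattering. It amounts to 4--5\% in the
central region at E158 and MOLLER energies. If the asymmetry is used as a
polarimeter, omitting this term leads to an overestimate of the polarization
by the same amount.

Two NLO contributions remain. One is the nonlogarithmic virtual term. As a
rough guide to its size, replacing $s$ by $s/4$ in the logarithm changes
$\delta_v$ by about 0.005. It could be extracted from the amplitudes of
ref.~\cite{Delto}. That would also provide an independent test of
eq.~(\ref{main}), which we have not carried out. The other is
$\delta_{\rm rad}$, which needs the one-loop radiative amplitude at first
order in $m$. Finally, we do not claim that $\delta_v$ exponentiates, since
soft-electron exchange can acquire an absorptive part at three loops.

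\appendix

\section{The collinear helicity-flip kernel\label{AppA}}

We use light-front perturbation theory~\cite{LB} in the gauge $n\cdot A=0$,
with vertex $e\,\bar u\!\not\!\varepsilon\,u$. An incoming electron of
momentum $P$ splits into an electron $q$ and a photon $k$, and both enter the
hard process. This contributes
\begin{equation}
\delta F=-\int\frac{dx\,d^2k_\perp}{16\pi^3}\,
\frac{V\,M_5}{k_\perp^2+\xb^2m^2},
\label{LF}
\end{equation}
where $V$ is the splitting vertex and $M_5$ is the five-point amplitude
without its one-electron pole. At first order in $m/\sqrt s$ we may set
$m=k_\perp=0$ in $M_5$. The helicity-conserving vertices are linear in
$k_\perp$, and integrate to zero.

The photon $5^+$ is absorbed with
$\not\!\varepsilon=\sqrt2\,(|k]\langle n|+|n\rangle[k|)/\ab{nk}$, and emitted
with $\not\!\varepsilon^{\,*}=-\sqrt2\,(|k\rangle[n|+|n]\langle k|)/[nk]$. For
$\lambda_q=\sqrt x\,\lambda_P$ and $\lambda_k=\sqrt{\xb}\,\lambda_P$, the flip
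vertex is
\begin{equation}
V=e\Bigl([q|+\frac{m\langle n|}{\ab{nq}}\Bigr)\!\not\!\varepsilon^{\,*}
\Bigl(|P]+\frac{m|n\rangle}{\ab{Pn}}\Bigr)
=-\sqrt2\,em\Bigl(\frac1{\sqrt x}-\sqrt x\Bigr).
\end{equation}
Angular momentum forbids the other photon helicity.

To fix the phase of $M_5$ in the same convention, we compare poles. For
four-point amplitude $A$, the one-electron pole is
\begin{equation}
eA\,\frac{[P|\!\not\!\varepsilon\,|q\rangle}{\ab{qk}[kq]}
=-\sqrt2\,e\,\frac{xA}{\sqrt{\xb}\,\ab{qk}} .
\end{equation}
The pole of eq.~(\ref{five}) is $xA/(\sqrt{\xb}\ab{15})$, so the full
amplitude is $-\sqrt2\,e{\cal A}$. With eq.~(\ref{coll}) the pole is
proportional to $1/\eta$, and the azimuthal average removes it. The
$k_\perp$ integral between $m$ and $\sqrt s$ gives $\pi L$. Hence
\begin{equation}
\delta F=-\frac{2e^2mL}{16\pi^2}\int_0^1dx\,G
=-\frac{\alpha L}{2\pi}\,m\int_0^1dx\,G .
\end{equation}

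To check Lorentz invariance, shift $\lambda_n\to\lambda_n+\beta\lambda_P$,
with $\ab{Pn}=1$. By eq.~(\ref{spinors}), $F_h$ changes by $\beta mA$. The
large components of $\lambda_1$ and $\lambda_5$ are multiplied by
$1-\beta\xb\eta$ and $1+\beta x\eta$, while $\ab{15}$ is unchanged. The pole
$\cG\simeq A/\eta$ scales as the square of the first factor divided by the
second. So $G$ changes by $-\beta(2-x)A$. Since $\int_0^1(2-x)\,dx=3/2$, the
bracket in eq.~(\ref{master}) is invariant.

\section{Evaluation of the cuts\label{AppB}}

Let $r_0=y/\yb$ and $v=r/N$. We write $\Theta$ for the step function and
$\langle\cdots\rangle$ for an angular average.

For the $(34)$ cut it is simplest to take the cut spinors to be
$(1,z)/\sqrt N$ and $(-\bar z,1)/\sqrt N$, now with $r=|z|^2$. The measure is
$d^2z/(\pi N^2)$. The same- and opposite-helicity kernels are $NW$ and
$(c+\sigma z)^2W$, where $W=|\sigma-cz|^{-2}$. Expanding $W$ in geometric
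series gives
\begin{equation}
\langle Wz^k\rangle=\frac{[(c/\sigma)\min(r,r_0)]^k}{|y-\yb r|}\quad(k\ge0),
\qquad \langle W/z\rangle=\frac{\langle Wz\rangle}r .
\label{avg}
\end{equation}
The photon mass adds $Nm_\gamma^2$ to $1/W$. This is equivalent to excluding
$|v-y|<\sigma c\,m_\gamma$, so that
\begin{equation}
\int_0^y\frac{dv}{y-v}=\frac{\Lambda+\ell-\lb}2,\qquad
\int_y^1\frac{dv}{v-y}=\frac{\Lambda-\ell+\lb}2 .
\label{reg}
\end{equation}

The four-point amplitudes have a single timelike channel. On the cut
$\As=N/r$ and $\Ao=1/r$, with $r>m_\gamma^2$, and
\begin{equation}
D\As=\int\frac{dr}{r\,|y-\yb r|}=\frac{2(\Lambda+\ell)}y,\qquad
D\Ao-\yb\,D\As=-\int_y^1dv\,\frac{1-v+\yb}{\yb v}=1+\frac{1+\yb}\yb\,\ell .
\end{equation}
Thus $\hat A_{\rm s}=2\ell/y$ and $\hat A_{\rm o}=1+(1+\yb^2)\ell/p$. For $F$
the flip can lie on either side of the cut. Rotating the pair $(34)$ or
$(12)$ in eq.~(\ref{Ftree}), as in eq.~(\ref{cut}), gives the two terms of
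\begin{equation}
DF=m\int\frac{dr}{rN^2}\Bigl\langle N\,\frac{c+\sigma w}{\sigma-cw}
+\frac{c-\sigma\bar w}{\sigma+cw}\Bigr\rangle
=\frac{2mc}\sigma\int_{m_\gamma^2}^y\frac{dv}v-\frac{m\sigma}c\int_y^1\frac{dv}v .
\end{equation}
These results yield eq.~(\ref{LOcuts}).

On the five-point $(34)$ cut,
\begin{equation}
\cG_{\rm s}=N\Bigl[\frac1{\eta\bar z(z-x\eta)}
-\frac1{(1+x\eta\bar z)(z+\xb\eta)}\Bigr],\qquad
\cG_{\rm o}=\frac{(1-\xb\eta\bar z)^2}N\,\cG_{\rm s}.
\label{I34}
\end{equation}
We average over $\arg\eta$ before integrating. The average of
$1/[\eta(z-x\eta)]$ is $x\,\Theta(r-r_m)/z^2$, where $r_m=x^2|\eta|^2$.
Dropping terms that vanish with $|\eta|$, we have
\begin{align}
D_{34}\Gs&=\int dr\,\Bigl\langle\frac Wz\Bigr\rangle
\Bigl[\frac xr\,\Theta(r-r_m)-1\Bigr],\\
D_{34}\Go&=\int\frac{dr}{N^2}\Bigl\langle\frac{(c+\sigma z)^2W}z\Bigr\rangle
\Bigl[\frac xr\,\Theta(r-r_m)-3+2x\Bigr].
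\end{align}
By eq.~(\ref{avg}), the second average is $(c/\sigma)(1+yN)/(y-\yb r)$ for
$r<r_0$, and $(\sigma/c)(1+\yb N/r)/(\yb r-y)$ for $r>r_0$. Partial fractions
and eq.~(\ref{reg}) then give
\begin{align}
D_{34}\Gs&=(\Lambda+\ell+\lb)\,\Gs+\frac{xc}{\sigma^3}\Bigl[\ln\frac{r_0}{r_m}-1\Bigr],
\label{D34s}\\
D_{34}\Go&=(\Lambda+\ell)\,\Go+\frac{xc}\sigma
\Bigl[\Bigl(1+\frac1y\Bigr)\ln\frac y{r_m}-\frac\yb y+\frac{y\ell}\yb\Bigr].
\label{D34o}
\end{align}

For the $(12)$ cut, put $w=-\sqrt x\,\zeta$ in eq.~(\ref{cut}). Then
$r=x|\zeta|^2>m_\gamma^2/x$, and
\begin{align}
\cG_{\rm s}&=\frac N{(\eta-\zeta)(\sigma-cx\eta)[\sigma-x\bar\zeta(c-\sigma\xb\eta)]}
-\frac N{(1+x\eta\bar\zeta)(c+\sigma x\eta)(\sigma+c\xb\eta-c\zeta)},
\nonumber\\
\cG_{\rm o}&=\frac{(c+\sigma\zeta-\sigma\xb\eta)^2}N\,\cG_{\rm s}.
\label{I12}
\end{align}
For $|\zeta|<|\eta|$, the average of the first term over $\arg\eta$ equals its
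tree-level value. For $|\zeta|>|\eta|$ it equals its value at $\eta=0$. In the
second term we may set $\eta=0$ throughout. The average over $\arg\zeta$ is
then a contour integral. Its poles cross the contour at $r=r_0/x$ in the first
term, and at $r=xr_0$ in the second. We obtain
\begin{align}
D_{12}\Gs&=\frac{xc}{\sigma^3}(\Lambda+\ln r_m)
+\frac1{\sigma c}\Bigl[\int_{r_0/x}^\infty\frac{dr}{r^2}
-\int_{m_\gamma^2/x}^{xr_0}\frac{dr}r\Bigr]\nonumber\\
&=\Lambda\Gs+\frac{xc}{\sigma^3}(\ln r_m+1)-\frac{\ln(x^2r_0)}{\sigma c},
\label{D12s}\\
D_{12}\Go&=\frac c\sigma\Bigl[\Bigl(\frac{x\yb}y-2\xb\Bigr)(\Lambda+\ln r_m)
-\int_{r_m/x}^{r_0/x}\frac{(2+r)\,dr}{rN^2}
+\int_{r_0/x}^\infty\frac{dr}{r^2N^2}
-\int_{m_\gamma^2/x}^\infty\frac{dr}{rN^2}
+\frac1{\yb^2}\int_{xr_0}^\infty\frac{dr}{rN^2}\Bigr]\nonumber\\
&=\Lambda\Go+\frac c\sigma\Bigl[x\Bigl(1+\frac1y\Bigr)\ln r_m-3\ln x+2
+\frac{x\yb}y-\frac{\ln v_x+1-v_x}{\yb^2}\Bigr].
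\label{D12o}
\end{align}
Adding eqs.~(\ref{D34s}) and (\ref{D34o}) gives eqs.~(\ref{sums}) and
(\ref{sumo}).

The cancellation of $r_m$ holds already for the integrands. The transverse
momentum exchanged with electron 2 is $q=z$ in eq.~(\ref{I34}), and
$q=x\zeta$ in eq.~(\ref{I12}). For $q\sim\eta$, the two same-helicity
integrands add, through relative order $\eta$, to
\begin{equation}
\frac{d^2q}{\pi|q|^2}\,\frac{\As}\eta\Bigl[1+\frac c\sigma(q+\bar q+x\eta)\Bigr].
\end{equation}
For opposite helicities, $\As$ becomes $\Ao$ and the bracket gains a term
$2(\sigma/c)(q-\xb\eta)$. The pole at $q=x\eta$ has canceled, leaving an
integral with no scale. Thus no rescattering at the collinear scale has been
absorbed into $\hat G$.

For the $(25)$ cut, put $\bar w=\sqrt{\xb}\,\zeta$, so that $r=\xb|\zeta|^2$.
All singularities are integrable, and we may set $\eta=0$:
\begin{equation}
\cG_{\rm s}=\sqrt N\Bigl[\frac1{\zeta(\sigma-c\zeta)(\sigma-\xb c\bar\zeta)}
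-\frac1{N\sigma(c+\sigma\zeta)}\Bigr],\qquad \cG_{\rm o}=\yb N\cG_{\rm s}.
\end{equation}
The photon and electron 2 have opposite helicities in $\Gs$, and equal
helicities in $\Go$. Hence $D_{25}\Gs=\int Q\,dr/N^2$ and
$D_{25}\Go=\yb\int Q\,dr$, where $Q$ is the angular average of the bracket:
\begin{equation}
\sigma c\,Q=\frac{\yb\,\Theta(\xb r_0-r)}{y-\yb r}
+\frac{y\,\Theta(r-r_0/\xb)}{r(\yb r-y)}-\frac{\Theta(\xb/r_0-r)}N .
\end{equation}
These cuts vanish at $x=1$ and grow like $\ln x$ at $x=0$. Since $x$ appears
only in the step functions, we integrate over it first:
\begin{equation}
\sigma c\int_0^1dx\,Q=\frac{\Theta(r_0-r)}{r_0}+\frac{r_0\,\Theta(r-r_0)}{r^2}
-\frac{(1-rr_0)\,\Theta(1-rr_0)}N .
\end{equation}
With the measure $dr/N^2$, the three terms give $\yb$, $1+y+2y\ell/\yb$ and
$-\yb/2$. With the measure $\yb\,dr$, they give $\yb$, $\yb$ and $\yb+\ell$.
Their sums are eq.~(\ref{compton}).

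\end{document}
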